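\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{cap}

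\title{The Skorokhod problem in a time-dependent polyhedron\\ and the roughness of its local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the extended Skorokhod problem in a convex polyhedron whose faces keep their directions, move along arbitrary c\`adl\`ag paths, and may squeeze out the interior. We characterize the directions of reflection for which the solution map exists and is Lipschitz in every $\Phi$-variation norm. Normal reflection always qualifies. For the reflected Brownian motion we determine the expected $\Phi$-variation norm of the local time, up to constants that depend neither on $\Phi$ nor on the motion of the faces. This gives a zero--one law and a necessary and sufficient condition for finiteness. For $p$-variation with $1\le p<2$ the condition is an integral test. For $p=2$ it is the convergence of a nested radical, and no integral test of the same kind exists.
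\end{abstract}

\section{Introduction}

A path that is kept between two moving walls has to be pushed, and when the walls meet the pushing may have infinite variation. Burdzy, Kang and Ramanan proved that the corresponding extended Skorokhod problem on the line is nevertheless well posed: its solution is unique, is given by a formula, and is continuous in the data for uniform convergence \cite[Theorem 2.6]{BKR}. For Brownian input they found one sufficient condition for the pushing term, or local time, to have infinite variation, and another for it to have finite variation \cite[Theorems 4.2 and 4.7]{BKR}. The two conditions are not complementary, and they concern only the period up to the first contact of the walls.

We take up both questions in any dimension and on the whole scale of $\Phi$-variations. First, we replace the interval by a polyhedron with oblique reflection, which may degenerate at any set of times. Theorem \ref{th-esm} says exactly when the problem is well posed with a Lipschitz bound in all $\Phi$-variation norms. Second, Theorem \ref{th-main} shows that the local time $Y$ of the reflected Brownian motion then satisfies
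\[
1+\E\|Y\|_\Phi\ \asymp\ \|Y^0\|_\Phi+\cp_\Phi(\cT).
\]
Here $Y^0$ is the pushing term in the absence of noise, and $\cp_\Phi(\cT)$ is an explicit capacity of a tree that records where the domain is narrow on the parabolic scale. If the right side is infinite, then $\|Y\|_\Phi=\infty$ almost surely. Finally, we evaluate the capacity for $\Phi(u)=u^p$. If $\rho(t)$ is the parabolic inradius of the domain, the capacity is finite for $p<2$ exactly when $\int\rho^{p-2}dt<\infty$. For $p=2$ the arrangement of the narrow places in time matters as well, already in dimension one.

Several earlier results are close to ours. On the line, S\l omi\'nski and Wojciechowski \cite{SW} proved Lipschitz bounds in the uniform and total variation norms. Falkowski and S\l omi\'nski \cite{FS} proved the $p$-variation bound for intervals and their products, and noted that they could not extend their method to other convex sets. Ghomrasni and \L ochowski \cite{GL} expressed the variation of the pushing term pathwise as a truncated variation. For fixed polyhedra, the uniform bound is due to Dupuis and Ishii \cite{DI} and, for the extended problem, to Ramanan \cite{Ram}. Krej\v c\'\i\ and Vladimirov \cite{KV1} obtained uniform and $W^{1,1}$ bounds under a hypothesis of the type used below, and moving polyhedra are treated in \cite{KV2,Vla}. Thus existence, uniqueness and uniform continuity in Theorem \ref{th-esm} are known in substance, and we prove them only to keep the paper self-contained. The contributions are the $\Phi$-variation bound, its converse, and Section \ref{sec-rbm}. We do not extend the closed formula of \cite{BKR}. When the domain is a single point, $-Y$ is Brownian motion, whose exact variation function was found by Taylor \cite{Tay}. See \cite{LL} for the square variation of random walks and \cite{LRZ} for the $p$-variation of the local time in a fixed wedge.

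Section \ref{sec-esm} contains the deterministic theory. Section \ref{sec-comp} compares the solution with other ways of keeping a path in the domain. Section \ref{sec-rbm} proves the lower and upper bounds for the local time and then analyzes the power gauges.

\subsection{Notation}

We work on the time interval $[0,1]$, to which any bounded horizon reduces by scaling. A \emph{path} is a c\`adl\`ag function on $[0,1]$, given the value $0$ at an extra time $0-$. We write $|\cdot|$ for the Euclidean norm and for the length of an interval, $\|\cdot\|_\infty$ for the uniform norm, and $\osc_If=\sup_{s,t\in I}|f(t)-f(s)|$.

A \emph{gauge} is a convex function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$ and has $\Phi(1)=1$. For a family $y=(y_k)$ put $|y|_\Phi=\inf\{\lambda>0:\sum_k\Phi(|y_k|/\lambda)\le1\}$. This norm is non-decreasing in each $|y_k|$, and
\begin{equation}\label{orlicz}
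\sup_k|y_k|\le|y|_\Phi\le\sum_k|y_k|,\qquad |y|_\Phi\le1+\sum_k\Phi(|y_k|).
\end{equation}
For a function $f$ and a set of times $E$ let
\[
V_\Phi(f;E)=\sup\sum_k\Phi(|f(t_k)-f(t_{k-1})|),\qquad
\|f\|_{\Phi,E}=\sup\big|(f(t_k)-f(t_{k-1}))_k\big|_\Phi,
\]
with suprema over finite increasing sequences in $E$. Then $\|f\|_{\Phi,E}=\inf\{\lambda:V_\Phi(f/\lambda;E)\le1\}$. Both functionals are convex and lower semicontinuous under pointwise convergence. We omit $E$ when it is the whole domain of $f$, which for a path includes $0-$. For $\Phi(u)=u^p$ we use the subscript $p$, so $\|f\|_1$ is the total variation.

Constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on the vectors $n_i,v_i\in\R^d$ below, unless a subscript indicates otherwise. ESP stands for extended Skorokhod problem and RBM for reflected Brownian motion.

\section{The Extended Skorokhod Map in a Time-Dependent Polyhedron}\label{sec-esm}

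\subsection{Basic Definitions and Properties}

Fix unit vectors $n_1,\dots,n_m\in\R^d$ and directions of reflection $v_1,\dots,v_m$ with $\ip{n_i}{v_i}=1$. A \emph{moving polyhedron} is a family of non-empty sets
\[
G(t)=\{x:\ip{n_i}{x}\ge c_i(t),\ 1\le i\le m\},\qquad t\in[0,1],
\]
where $c=(c_i)$ is c\`adl\`ag. The sets may be unbounded and may have empty interior. For $J\subset\{1,\dots,m\}$ let $\cC_J$ be the closed convex cone generated by $\{v_i:i\in J\}$, with $\cC_\emptyset=\{0\}$.

\begin{defn}\label{def-esp}
A pair of paths $(\phi,\eta)$ solves the ESP in $G$ for a path $\psi$ if the following hold, where $i$ is called \emph{active} at $t$ if $\ip{n_i}{\phi(t)}=c_i(t)$.
\begin{enumerate}
\item $\phi(t)=\psi(t)+\eta(t)\in G(t)$ for all $t$.
\item For $s<t$, $\eta(t)-\eta(s)\in\cC_J$, where $J$ is the set of indices active at some time in $(s,t]$.
\item For all $t$, $\eta(t)-\eta(t-)\in\cC_J$, where $J$ is the set of indices active at $t$.
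\end{enumerate}
\end{defn}

This is the definition of \cite{Ram} with moving faces. For $d=1$, $n_1=v_1=1$ and $n_2=v_2=-1$, it is \cite[Definition 2.2]{BKR}.

Let $Q_ix=x-\ip{n_i}{x}v_i$, so that $Q_i^Ty=y-\ip{v_i}{y}n_i$. An \emph{orbit} of $(Q_i)$ is a sequence $x_k=Q_{i_k}x_{k-1}$ along an arbitrary word $i_1i_2\cdots$. For $1\le p<\infty$ consider the following condition.
\begin{itemize}
\item[(H$_p$)] There is $C_0$ such that all orbits of $(Q_i)$ and all orbits of $(Q_i^T)$ satisfy $\sup_k|x_k|\le C_0|x_0|$ and $\sum_k|x_k-x_{k-1}|^p\le C_0|x_0|^p$.
\end{itemize}
We call the data $(n_i,v_i)$ \emph{stable} if (H$_1$) holds.

Let $D_J=\operatorname{span}\{v_i:i\in J\}$ and $F_J=\{x:\ip{n_i}{x}=0\text{ for }i\in J\}$. A \emph{$J$-round} is a word in the letters of $J$ that contains each of them. Part (iii) of the next lemma is also a case of a theorem of Vladimirov, Elsner and Beyn \cite{VEB}.

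\begin{lemma}\label{lem-rounds}
Assume {\rm(H$_p$)} for some $p<\infty$, and let $J\ne\emptyset$.
\begin{enumerate}
\item[(i)] $\R^d=D_J\oplus F_J$.
\item[(ii)] There is $q\in(0,1)$ such that $|Mx|\lesssim q^l|x|$ for $x\in D_J$, whenever $M$ is the product of the $Q_i$ along a word in $J$ that contains $l$ successive $J$-rounds.
\item[(iii)] The data are stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the $Q_i$, $i\in J$, cyclically to $x$. The orbit is bounded and stays in $x+D_J$. Its steps tend to zero, and $\ip{n_i}{\cdot}$ vanishes after each use of $Q_i$, so its limit points lie in $F_J$. Hence $\R^d=D_J+F_J$ and $\dim D_J\ge\dim\operatorname{span}\{n_i:i\in J\}$. The transposes give the opposite inequality, so the sum is direct.

(ii) Run one round from $x\in D_J$ and let $\delta$ be the size of its largest step. Let $J'$ be the set of letters that precede the first occurrence of $i$, and $x'$ the point reached just before that occurrence. Products over $J'$ fix every point of $F_{J'}$, so
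\[
|x'-x|\lesssim\dist(x,F_{J'})\lesssim\max_{j\in J'}|\ip{n_j}{x}|,\qquad\text{while}\quad|\ip{n_i}{x'}|\lesssim\delta.
\]
Taking the letters in order of first occurrence gives $|\ip{n_i}{x}|\lesssim\delta$ for all $i\in J$. By (i), $|x|\lesssim\delta$. If $x^j$ is the position after $j$ rounds, it follows from (H$_p$) that $l|x^l|^p\lesssim\sum_{j<l}|x^j|^p\lesssim|x^0|^p$. So a fixed number of rounds halves the norm on $D_J$, which proves (ii).

(iii) We bound the length of orbits with letters in $J$ by induction on $|J|$. By (i) we may assume $x_0\in D_J$. Cut the word into successive shortest rounds and a remainder. Each piece, without its last letter, uses a proper subset of $J$. The piece that starts at $x^j$ therefore has length $\lesssim|x^j|\lesssim q^j|x_0|$. Sum over $j$. The argument for the transposes is the same.
\end{proof}

\begin{ex}
Normal reflection, $v_i=n_i$, is stable for every finite set of normals, because (H$_2$) follows from Pythagoras' theorem. This includes the interval. Data of Harrison--Reiman type are also stable. For these, the matrix with entries $R_{ij}=|\ip{n_i}{v_j}|$ for $i\ne j$ and $R_{ii}=0$ has spectral radius less than $1$. Then $w=(\mathrm{Id}-R^T)^{-1}\mathbf 1$ is positive, and applying $Q_j$ lowers $\sum_iw_i|\ip{n_i}{x}|$ by at least $|\ip{n_j}{x}|$. The transposes are handled in the same way.
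\end{ex}

\subsection{Well-Posedness in All Variation Norms}

\begin{theorem}\label{th-esm}
The following are equivalent.
\begin{enumerate}
\item[(a)] The data $(n_i,v_i)$ are stable.
\item[(b)] The ESP has exactly one solution for every moving polyhedron and every path. There is $C$ such that the solutions for $(c,\psi)$ and $(c',\psi')$ satisfy
\begin{align}
\|\eta-\eta'\|_\infty&\le C\big(\|\psi-\psi'\|_\infty+\|c-c'\|_\infty\big),\label{lip-sup}\\
\|\eta-\eta'\|_\Phi&\le C\|\psi-\psi'\|_\Phi\quad\text{for every gauge $\Phi$, if $c=c'$}.\label{lip-phi}
\end{align}
\item[(c)] For some $p\in(1,\infty)$ and some $C$, any two solutions in a common moving polyhedron satisfy $\|\eta-\eta'\|_p\le C\|\psi-\psi'\|_p$.
\end{enumerate}
\end{theorem}

Until the proof of the theorem we assume stability. There are then norms $N,N'$ on $\R^d$ with
\begin{equation}\label{norms}
N(Q_ix)\le N(x)-|\ip{n_i}{x}|,\qquad N'(Q_i^Ty)\le N'(y)-|\ip{v_i}{y}|.
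\end{equation}
Indeed, take $N(x)=|x|+(1+\max_i|v_i|)\sup\sum_k|\ip{n_{i_k}}{x_{k-1}}|$, with the supremum over orbits from $x$, and define $N'$ likewise. Let $N^*(z)=\max\{\ip yz:N'(y)=1\}$.

Put $b_i=c_i-\ip{n_i}{\psi}$. The \emph{slack} $\ip{n_i}{\eta}-b_i$ of a solution is non-negative, and it vanishes exactly when $i$ is active. The first proposition follows the method of \cite{DI,Ram}.

\begin{prop}\label{prop-sup}
Any two solutions satisfy $N^*(\eta(t)-\eta'(t))\le a_0:=\max_i\|b_i-b_i'\|_\infty$ for all $t$. In particular, solutions are unique and \eqref{lip-sup} holds.
\end{prop}

\begin{proof}
Let $z=\eta-\eta'$ and $a>a_0$, and suppose $N^*(z(t))>a$. Choose $y$ with $N'(y)=1$ and $\ip{y}{z(t)}=N^*(z(t))$. By \eqref{norms}, $\ip{Q_i^Ty}{z(t)}\le(1-|\ip{v_i}{y}|)N^*(z(t))$, that is,
\[
\ip{v_i}{y}\ip{n_i}{z(t)}\ge|\ip{v_i}{y}|\,N^*(z(t)).
\]
Let $u$ be a time with $|z(u)-z(t)|\le a-a_0$. If $\ip{v_i}{y}>0$, then $\ip{n_i}{z(u)}>a_0$. The $i$th slack of $\eta$ then exceeds that of $\eta'$, so $i$ is not active for $\eta$ at $u$. Similarly, if $\ip{v_i}{y}<0$, then $i$ is not active for $\eta'$ at $u$.

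If $\osc_{(s,t]}z\le a-a_0$, property 2 now gives $\ip{y}{z(t)-z(s)}\le0$, and so $N^*(z(t))\le N^*(z(s))$. Property 3 gives $N^*(z(t))\le N^*(z(t-))$ in the same way. Split $[0,1)$ into finitely many intervals $[t_k,t_{k+1})$ on which $z$ oscillates by at most $a-a_0$. Starting from $z(0-)=0$, induction on $k$ gives $N^*(z)\le a$ on $[0,1]$.
\end{proof}

The variation bound rests on a linear estimate.

\begin{prop}\label{prop-lin}
Suppose that $z_0=h_0$ and
\begin{equation}\label{driven}
z_k-h_k=Q_{i_k}(z_{k-1}-h_k),\qquad 1\le k\le K.
\end{equation}
Then $\max_k|z_k-z_0|\lesssim\max_k|h_k-h_0|$, and $V_\Phi(z/C)\le V_\Phi(h)$ for every gauge $\Phi$.
\end{prop}

\begin{proof}
By translation assume $h_0=0$. We have $z_k=Q_{i_k}z_{k-1}+\ip{n_{i_k}}{h_k}v_{i_k}$. Pairing this with $y$ and using \eqref{norms} gives $N^*(z_k)\le\max(N^*(z_{k-1}),|h_k|)$, which proves the first claim.

We prove the second by induction on the size of the set $J$ of letters used. The case $J=\emptyset$ is trivial. Let $C'\ge1$ be a constant valid for the proper subsets of $J$. Projecting $h$ onto $D_J$ along $F_J$ leaves $z$ unchanged and costs only a constant. So assume that $h$, and hence $z$, takes values in $D_J$.

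Let $k_0=0$, and let $k_j$ be the first $k$ for which $i_{k_{j-1}+1}\cdots i_k$ is a $J$-round, or $\infty$ if there is none. For the non-empty blocks $A_j=[k_{j-1},k_j)\cap\{0,\dots,K\}$ put
\[
s_j=\max_{k\in A_j}|z_k-h_k|,\qquad\omega_j=\max_{k_{j-1}\le k\le k_j\wedge K}|h_k-h_{k_{j-1}}|.
\]
By linearity and the first claim, for $k_{j-1}\le k\le k_j\wedge K$,
\[
z_k-h_k=Q_{i_k}\cdots Q_{i_{k_{j-1}+1}}(z_{k_{j-1}}-h_{k_{j-1}})+e,\qquad e\in D_J,\quad|e|\lesssim\omega_j.
\]
Iterating this and using Lemma \ref{lem-rounds}(ii), we get $s_j\le C_1\sum_{l\le j}(1-q)q^{j-l}\omega_l$ for a constant $C_1\ge1$. By convexity,
\begin{equation}\label{sj}
\sum_j\Phi(s_j/C_1)\le\sum_l\Phi(\omega_l)\le V_\Phi(h).
\end{equation}

The steps inside $A_j$ use a proper subset of $J$. Apply the induction hypothesis on $A_j$, after replacing the first value of $h$ there by that of $z$. This replacement adds to $h$ a function with a single jump of size at most $s_j$, so
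\[
V_\Phi\big(z/(2C'C_1);A_j\big)\le\tfrac12V_\Phi(h;A_j)+\tfrac12\Phi(s_j/C_1).
\]
The sum over $j$ is at most $V_\Phi(h)$. An increment from $A_j$ to a later block $A_{j'}$ satisfies $|\Delta z|\le|\Delta h|+s_j+s_{j'}$. Along any increasing sequence, each block is involved in at most two such increments. By \eqref{sj} and convexity, they contribute at most $V_\Phi(h)$ to $V_\Phi(z/(3C_1))$. Thus $V_\Phi(z/(3C'C_1))\le2V_\Phi(h)$, and $V_\Phi(z/(6C'C_1))\le V_\Phi(h)$.
\end{proof}

\begin{prop}\label{prop-step}
If $c,\psi,\psi'$ are step functions, then the ESP in $G$ has solutions for $\psi$ and $\psi'$, and $V_\Phi((\eta-\eta')/C)\le V_\Phi(\psi-\psi')$.
\end{prop}

\begin{proof}
Consider first a single $b\in\R^m$ for which some $y^*$ satisfies $\ip{n_i}{y^*}\ge b_i$ for all $i$. Put $T_i^by=y+(b_i-\ip{n_i}{y})^+v_i$. If $b_i-b_i'=\ip{n_i}{h}$, then
\begin{equation}\label{relax}
T_i^by-T_i^{b'}y'-h=\big((1-\theta)\mathrm{Id}+\theta Q_i\big)(y-y'-h)\quad\text{for some }\theta\in[0,1].
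\end{equation}
With \eqref{norms}, this shows that $T_i^b$ is non-expansive for $N$ and that $N(T_i^by-y^*)\le N(y-y^*)-(b_i-\ip{n_i}{y})^+$. For $\eps\in(0,1)$ and $x\in\R^d$, the equation
\begin{equation}\label{penal}
y=\eps x+\frac{1-\eps}{m}\sum_iT_i^by
\end{equation}
therefore has a unique solution. With $\lambda_i=\frac{1-\eps}{m\eps}(b_i-\ip{n_i}{y})^+$, it satisfies
\[
y=x+\sum_i\lambda_iv_i,\qquad N(y-y^*)+\sum_i\lambda_i\le N(x-y^*).
\]
If $\eps\to0$ and $x$ stays bounded, then $(y,\lambda)$ converges along a subsequence. In the limit $\ip{n_i}{y}\ge b_i$, with equality whenever $\lambda_i>0$.

Now let the data be constant on $K$ consecutive time intervals. Set $\eta_0^\eps=0$, and let $\eta_k^\eps$ solve \eqref{penal} with $x=\eta^\eps_{k-1}$ and the $k$th value of $b$. Define $\eta_k'^{\,\eps}$ from $\psi'$ in the same way. Along a subsequence these converge to the values of step functions that solve the two ESPs.

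Let $z_k=\eta_k^\eps-\eta_k'^{\,\eps}$, let $h_k$ be the $k$th value of $\psi'-\psi$, and let $h_0=0$. By \eqref{relax} there are convex combinations $S_k$ of $\mathrm{Id},Q_1,\dots,Q_m$ with $z_k-h_k=\eps(z_{k-1}-h_k)+(1-\eps)S_k(z_k-h_k)$. Hence
\[
z_k-h_k=\sum_{l\ge0}\eps(1-\eps)^lS_k^l\,(z_{k-1}-h_k).
\]
The matrix on the right is the mean of a random finite product $M_k$ of the $Q_i$. Take the $M_k$ independent, and put $Z_0=0$ and $Z_k=h_k+M_k(Z_{k-1}-h_k)$. Then $z=\E Z$. The sequence $Z$ is obtained by sampling a solution of \eqref{driven} whose input repeats $h_k$ once for each factor of $M_k$. Proposition \ref{prop-lin} and Jensen's inequality give $V_\Phi(z/C)\le\E V_\Phi(Z/C)\le V_\Phi(h)$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-esm}]
(a)$\Rightarrow$(b). Sample $(c,\psi,\psi')$ along finite partitions so that the resulting step functions converge uniformly. Sampling keeps the polyhedra non-empty and does not increase $V_\Phi(\psi-\psi')$. By Propositions \ref{prop-sup} and \ref{prop-step}, the solutions $\eta^n,\eta'^n$ converge uniformly to paths $\eta,\eta'$ that satisfy \eqref{lip-phi}. It remains to check that $\eta$ solves the ESP. The slacks converge uniformly, which gives properties 1 and 3.

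Let $s<t$ and $J$ be as in property 2. For $s'\in(s,t]$ let $\tau=\sup\{u\in[s',t]:\eta(u)-\eta(s')\in\cC_J\}$. The supremum is attained, by property 3 and because $\cC_J$ is a closed convex cone. Suppose $\tau<t$. By right continuity, the slacks with indices outside $J$ are bounded away from zero on some $[\tau,u]$ with $\tau<u\le t$. Then $\eta^n(u)-\eta^n(\tau)\in\cC_J$ for large $n$, and passing to the limit contradicts the definition of $\tau$. So $\tau=t$, and we let $s'\downarrow s$.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Every solution of \eqref{driven} with $z_0=h_0=0$ is a difference of two solutions of the ESP. To see this, take $\psi=0$, and $\psi'=h_k$ on the $k$th of $K$ time intervals. At the start of that interval, choose $c_{i_k}$ so large that both $\eta_{k-1}$ and $h_k+\eta'_{k-1}$ violate constraint $i_k$. Push both points along $v_{i_k}$ onto that face, and take the other levels so low that both new points lie in $G$. Then $\eta_k-\eta_k'=z_k$. Hence $\|z\|_p\le C\|h\|_p$.

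If $h_k=-x$ for all $k\ge1$, then $z+x$ is the orbit of $x$ and $\|h\|_p=|x|$. So the orbits of $(Q_i)$ satisfy the bounds in (H$_p$). In particular all products of the $Q_i$, and their transposes, are uniformly bounded. Next let $y_{k-1}=Q_{i_k}^Ty_k$. From \eqref{driven}, $\ip{y_k}{z_k}=\ip{y_{k-1}}{z_{k-1}}+\ip{y_k-y_{k-1}}{h_k}$, and so
\[
\sum_k\ip{y_k-y_{k-1}}{h_k}=\ip{y_K}{z_K}\le2C|y_K|\Big(\sum_k|h_k|^p\Big)^{1/p}.
\]
By duality, the steps of $(y_k)$ have $\ell^{p'}$ norm at most $2C|y_K|$, where $p'=p/(p-1)$. Thus (H$_{p\vee p'}$) holds, and Lemma \ref{lem-rounds} gives stability.
\end{proof}

\begin{remark}
The set of normals has to be finite. Take normal reflection and two normals at a small angle $\theta$. In \eqref{driven}, alternate between $(i_k,h_k)=(1,0)$ and $(2,n_2)$. Then $z_k$ tends to a point of norm $1/\sin\theta$, so $C\ge1/\sin\theta$ in \eqref{lip-sup}. Every infinite set of unit vectors contains pairs at arbitrarily small angles. If the normals turn continuously, even uniqueness can fail. For a line rotating in the plane, the normals met during any time interval generate the cone $\R^2$, and property 2 is vacuous.
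\end{remark}

\section{Comparison results}\label{sec-comp}

From now on the data are stable. Call a path $g$ a \emph{correction} of $\psi$ if $\psi(t)+g(t)\in G(t)$ for all $t$. A correction may anticipate the future and push in any direction. Even so, it cannot do much better than the ESP.

\begin{prop}\label{prop-min}
For every correction $g$ of $\psi$, the solution of the ESP satisfies $\|\eta\|_\infty\lesssim\|g\|_\infty$ and $\|\eta\|_\Phi\lesssim\|g\|_\Phi$ for all gauges $\Phi$.
\end{prop}

\begin{proof}
The pair $(\psi+g,0)$ solves the ESP for $\psi+g$. Apply Theorem \ref{th-esm}.
\end{proof}

We also need Hoffman's classical bound, which follows from \eqref{lip-sup}.

\begin{cor}\label{cor-hoff}
If $P=\{y:\ip{n_i}{y}\ge c_i\text{ for all }i\}$ is non-empty, then $\dist(x,P)\lesssim\max_i(c_i-\ip{n_i}{x})^+$.
\end{cor}

\begin{proof}
For the constant input $x$, compare the levels $c_i$ with the levels $c_i\wedge\ip{n_i}{x}$, for which $\eta=0$.
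\end{proof}

\begin{remark}
Existence, uniqueness and \eqref{lip-phi} persist if the levels may take the value $-\infty$, as in \cite{BKR}. By Corollary \ref{cor-hoff}, all the sets $G(t)$ meet a fixed ball. So the levels $c_i\vee(-R)$ define a moving polyhedron for all $R$ at least some $R_0$. The solution for $R_0$ is a correction for every larger $R$, so the solutions are bounded uniformly in $R$. For large $R$ the truncated faces are therefore never active. Conversely, any solution for $c$ is bounded, and so solves the truncated problem for large $R$.
\end{remark}

\section{Variation of the Local Time of RBM in an Arbitrary Gauge}\label{sec-rbm}

Fix a moving polyhedron $G$, a point $x\in\R^d$, and a standard Brownian motion $B$ in $\R^d$. Let $(W,Y)$ solve the ESP for $x+B$. We call $W$ the RBM in $G$ and, following \cite{BKR}, call $Y$ its local time. Let $(w,Y^0)$ solve the ESP for the constant input $x$. By \eqref{lip-sup}, $\E\|Y\|_\infty<\infty$, so $\E Y$ is a path.

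A \emph{dyadic interval} is a set $I=[k2^{-n},(k+1)2^{-n})\subset[0,1)$. Call it \emph{wide} if $\bigcap_{t\in I}G(t)$ contains a closed ball of radius $|I|^{1/2}$, and \emph{narrow} otherwise. Dyadic subintervals of a wide interval are wide. Let $\cT$ consist of $[0,1)$ and both halves of every narrow interval. Equivalently, $\cT$ consists of the narrow intervals and the family $\cW$ of maximal wide intervals. Wide and narrow intervals play the roles of the boxes and combs of \cite{BKR}.

\begin{defn}\label{def-cap}
Let $\cF$ be a family of dyadic intervals. Weights $a_I\ge0$, $I\in\cF$, are \emph{admissible} if $\sum_{I\ni t}a_I\le1$ for all $t$. With $\Psi=\Phi\wedge1$, let $\cp_\Phi(\cF)\in[1,\infty]$ be the infimum of those $\lambda\ge1$ for which
\begin{equation}\label{cap}
\sum_{I\in\cF}a_I\,\Psi\Big(\lambda^{-1}\sqrt{|I|\log(e/a_I)}\Big)\le1\quad\text{for all admissible weights}.
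\end{equation}
Terms with $a_I=0$ are zero.
\end{defn}

\begin{theorem}\label{th-main}
For every moving polyhedron, every starting point and every gauge $\Phi$,
\begin{equation}\label{main}
1+\E\|Y\|_\Phi\ \asymp\ \|Y^0\|_\Phi+\cp_\Phi(\cT),
\end{equation}
with constants that depend only on $(n_i,v_i)$. Consider the two conditions
\begin{enumerate}
\item[(i)] some path $g$ with $\|g\|_\Phi<\infty$ satisfies $g(t)\in G(t)$ for all $t$;
\item[(ii)] $\cp_\Phi(\cT)<\infty$.
\end{enumerate}
If both hold, then $\E\exp(\eps\|Y\|_\Phi^2)<\infty$ for some $\eps>0$. If either fails, then $\|Y\|_\Phi=\infty$ a.s.
\end{theorem}

We begin by interpreting the capacity. For random variables $X=(X_I)$ let $\cM(X;\cF)$ be the supremum of $|(X_I)_{I\in\cA}|_\Phi$ over finite families $\cA\subset\cF$ of disjoint intervals. Let $\gamma(\cF)=\E\cM((|I|^{1/2}\xi_I);\cF)$, where the $\xi_I$ are independent standard normal variables. Note that $\gamma$ is subadditive and is the supremum of its values on finite subfamilies.

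\begin{lemma}\label{lem-tree}
{\rm(i)} If $X_I\ge0$ and $\P(X_I>u|I|^{1/2})\le Ce^{-u^2/C}$ for all $I$ and $u\ge0$, then $\E\cM(X;\cF)\lesssim\cp_\Phi(\cF)$. No independence is needed.

{\rm(ii)} $\cp_\Phi(\cF)\lesssim1+\gamma(\cF)$.
\end{lemma}

\begin{proof}
(i) We may assume that $\cF$ is finite and, after dividing $X$ by a constant, that the tail bound is $e^{1-u^2}$. Let $\lambda\ge1$ satisfy \eqref{cap}, let $\cA$ be a maximizing family, and put $a_I=\P(I\in\cA)$. These weights are admissible. The decreasing rearrangement of $X_I$ at $s\in(0,1)$ is at most $\sqrt{|I|\log(e/s)}$. Substituting $s=a_I\theta^2$, and using $\log(e/(a_I\theta^2))\le2\log(e/(a_I\theta))$, we get
\[
\E\Big[\Psi\Big(\frac{X_I}{\sqrt2\lambda}\Big);I\in\cA\Big]
\le\int_0^{a_I}\Psi\Big(\frac{\sqrt{|I|\log(e/s)}}{\sqrt2\lambda}\Big)ds
\le2\int_0^1\theta a_I\,\Psi\Big(\frac{\sqrt{|I|\log(e/(\theta a_I))}}{\lambda}\Big)d\theta.
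\]
The weights $\theta a_I$ are admissible, so the sum over $I$ is at most $2$. Now write $X_I\le X_I\wedge\sqrt2\lambda+(X_I-1)^+$ and apply \eqref{orlicz}. This gives
\[
\E\cM(X;\cF)\le3\sqrt2\lambda+\sum_{n\ge0}2^n\int_1^\infty e^{1-2^nu^2}du\lesssim\lambda.
\]

(ii) We use random rounding with removal of conflicts, a device from combinatorial optimization (see \cite{CVZ}). Let $1\le\lambda<\cp_\Phi(\cF)$. There are finitely many positive admissible weights with $S:=\sum a_I\Psi(x_I/\lambda)>1$, where $x_I=\sqrt{|I|\log(e/a_I)}$. Define $u_I$ by $\P(|\xi_I|\ge u_I)=a_I/2$. Then $|I|^{1/2}u_I\gtrsim x_I$.

Mark $I$ if $|\xi_I|\ge u_I$, and let $\cA$ be the family of maximal marked intervals. By admissibility, the probability that some interval strictly containing $I$ is marked is at most $1/2$. Hence $\P(I\in\cA)\ge a_I/4$, and $Z=\sum_{I\in\cA}\Psi(x_I/\lambda)$ has $\E Z\ge S/4$. Comparing $Z$ with the sum over all marked intervals, whose terms are independent and at most $1$, gives $\E Z^2\le S^2/4+S/2\le S^2$. By the Paley--Zygmund inequality, $\P(Z>1/8)\ge1/64$. On this event $|(x_I)_{I\in\cA}|_\Phi\ge\lambda/8$ by convexity. So $\gamma(\cF)\gtrsim\lambda$.
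\end{proof}

\subsection{The Lower Bound}

A narrow interval nearly determines one coordinate of any path that passes through it.

\begin{lemma}\label{lem-gate}
To each narrow interval $I$ one can assign an index $i$, its \emph{type}, and a number $\kappa_I$ such that every path $f$ with $f(t)\in G(t)$ on $I$ satisfies
\[
|\ip{n_i}{f(s)}-\kappa_I|\le m\big(\osc_If+|I|^{1/2}\big),\qquad s\in I.
\]
\end{lemma}

\begin{proof}
Let $c_j^*=\sup_Ic_j$. The system $\ip{n_j}{y}\ge c_j^*+|I|^{1/2}$, $1\le j\le m$, has no solution. By Farkas' lemma there are $\alpha_j\ge0$ with $\sum\alpha_j=1$, $\sum\alpha_jn_j=0$ and $\sum\alpha_jc_j^*>-|I|^{1/2}$. The numbers $\ip{n_j}{f(s)}-c_j^*+\osc_If$ are non-negative, and their $\alpha$-average is at most $|I|^{1/2}+\osc_If$. Choose $i$ with $\alpha_i\ge1/m$ and put $\kappa_I=c_i^*$.
\end{proof}

\begin{lemma}\label{lem-set}
Let $\beta$ be a one-dimensional standard Brownian motion, $E\subset[0,1]$ a finite non-empty set, and $K\ge1$. Then
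\[
\gamma\big(\{I:\dist(I,E)\le K|I|\}\big)\lesssim K\big(1+\E\|\beta\|_{\Phi,E}\big).
\]
\end{lemma}

\begin{proof}
Adding $0$ and $1$ to $E$ increases $\|\beta\|_{\Phi,E}$ by at most $2\osc_{[0,1]}\beta$, so assume $0,1\in E$. We split the intervals into two classes.

\emph{Case 1: the open middle half of $I$ misses $E$.} It then lies in a gap $J(I)$ between consecutive points of $E$. We have $|I|\le2|J(I)|$, and the midpoint of $I$ is within $(K+1)|I|$ of an endpoint of $J(I)$. For each $k\ge0$, the intervals with $2^{-k}<|I|/|J(I)|\le2^{1-k}$ can therefore be divided into $CK$ groups, on each of which $I\mapsto J(I)$ is injective. The increments of $\beta$ over the gaps are independent, with variances equal to the lengths of the gaps. So each group has $\gamma\le2^{(1-k)/2}\E\|\beta\|_{\Phi,E}$. Sum over the groups and over $k$.

\emph{Case 2: the open middle half of $I$ contains a point $e_I\in E$.} Let $\cF$ be a finite family of such intervals. Realize the $\xi_I$ as the coefficients of the L\'evy--Ciesielski expansion
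\[
\beta(t)=t\beta(1)+\sum_I\tfrac12|I|^{1/2}\xi_I\Lambda_I(t),
\]
where $\Lambda_I$ is the tent function of height $1$ over $I$. Choose a family $\cA\subset\cF$ attaining $\cM((|I|^{1/2}\xi_I);\cF)$, as a function of the moduli $|\xi_I|$, $I\in\cF$. The conditional mean of $\beta$, given these moduli and the signs of $\xi_I$ for $I\in\cA$, is
\[
S=\sum_{I\in\cA}\tfrac12|I|^{1/2}\xi_I\Lambda_I .
\]
Hence $\E\|S\|_{\Phi,E}\le\E\|\beta\|_{\Phi,E}$. List the points $e_I$, $I\in\cA$, as $e_1<e_2<\cdots$, and put $e_0=0$. Given the moduli, the values $S(e_j)$ have independent symmetric signs. So the conditional mean of $|S(e_j)-S(e_{j-1})|$ is at least $|S(e_j)|$. Since $|S(e_I)|\ge\frac14|I|^{1/2}|\xi_I|$, Jensen's inequality gives $\E\|S\|_{\Phi,E}\ge\gamma(\cF)/4$.
\end{proof}

\begin{prop}\label{prop-lower}
$\|Y^0\|_\Phi+\cp_\Phi(\cT)\lesssim1+\E\|Y\|_\Phi$.
\end{prop}

\begin{proof}
Each $G(t)$ is convex, so $\E Y$ is a correction of the constant input $x$. By Proposition \ref{prop-min}, $\|Y^0\|_\Phi\lesssim\|\E Y\|_\Phi\le\E\|Y\|_\Phi$.

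Let $\cN$ be a finite non-empty family of narrow intervals of one type $i$, and put $\beta=\ip{n_i}{B}$. The error in Lemma \ref{lem-gate} is as large as the effect we want to detect, so we first thin out $\cN$. Let $K\ge1$ be a constant to be chosen. Go through $\cN$ in order of non-decreasing length, and keep $L$ if its left endpoint is at distance at least $K|L|$ from the left endpoints of all intervals kept so far. Let $L_1,\dots,L_l$ be the kept intervals and $E=\{s_1<\dots<s_l\}$ their left endpoints. Then $s_{j+1}-s_j\ge K|L_j|$, so the $L_j$ are disjoint. Also, each half $I$ of a member of $\cN$ has $\dist(I,E)\le(2K+1)|I|$.

Put $X_j=m(\osc_{L_j}W+|L_j|^{1/2})$. By Lemma \ref{lem-gate}, $|\ip{n_i}{W(s_j)-\E W(s_j)}|\le X_j+\E X_j$. Since $B=(W-\E W)-(Y-\E Y)$,
\[
\E\|\beta\|_{\Phi,E}\le2\E\|Y\|_\Phi+4\E|(X_j)_j|_\Phi
\lesssim\E\|Y\|_\Phi+\E\big|(\osc_{L_j}B+|L_j|^{1/2})_j\big|_\Phi.
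\]
The entries of the last vector are independent, and the $j$th is stochastically dominated by $C|L_j|^{1/2}(1+|\xi_j|)$, with independent standard normal $\xi_j$. The entry $j=l$ contributes at most a constant. For $j<l$ we have $|L_j|\le(s_{j+1}-s_j)/K$, and by Jensen's inequality $1+|\xi_j|$ may be replaced by $C|\xi_j|$. Thus
\[
\E\|\beta\|_{\Phi,E}\le C\big(1+\E\|Y\|_\Phi\big)+CK^{-1/2}\E\|\beta\|_{\Phi,E},
\]
with $C$ independent of $K$. The left side is finite because $E$ is finite. Choosing $K$ with $CK^{-1/2}\le1/2$, we obtain $\E\|\beta\|_{\Phi,E}\lesssim1+\E\|Y\|_\Phi$.

By Lemma \ref{lem-set}, the family of halves of members of $\cN$ has $\gamma\lesssim1+\E\|Y\|_\Phi$. Take the supremum over $\cN$, sum over the $m$ types, and add the interval $[0,1)$. This bounds $\gamma(\cT)$, and Lemma \ref{lem-tree}(ii) completes the proof.
\end{proof}

\subsection{The Upper Bound}

\begin{prop}\label{prop-upper}
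$\E\|Y\|_\Phi\lesssim\|Y^0\|_\Phi+\cp_\Phi(\cT)$.
\end{prop}

\begin{proof}
Assume that the right side is finite. By Proposition \ref{prop-min} it suffices to construct a good correction of $x+B$. The corrected path will stay in a ball on each interval of $\cW$ and follow $w$ elsewhere.

Let $I\in\cW$ have left endpoint $t_I$. Apply Corollary \ref{cor-hoff} to the levels $\sup_Ic_i+|I|^{1/2}$. It gives a ball of radius $|I|^{1/2}$ in $\bigcap_{t\in I}G(t)$ whose center $y_I$ satisfies $|y_I-w(t_I)|\lesssim\osc_Iw+|I|^{1/2}$.

Let $\tau_0=t_I$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $|B-B(\tau_k)|=|I|^{1/2}$. On $I$ define $B^I(t)=B(\tau_k)$ for $\tau_k\le t<\tau_{k+1}$, and let $k_I$ be the number of jumps of $B^I$. If $k_I\ge k$, then at least half of the first $k$ independent waiting times are at most $2|I|/k$. This has probability at most $2^k(Ce^{-k/C})^{k/2}$. So Lemma \ref{lem-tree}(i) applies to $|I|^{1/2}(1+k_I)$. Consequently the variables $r_I=|y_I-w(t_I)|+|I|^{1/2}k_I$ satisfy
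\begin{equation}\label{rI}
\E|(r_I)_{I\in\cW}|_\Phi\lesssim\|Y^0\|_\Phi+\cp_\Phi(\cT).
\end{equation}

On each $I\in\cW$ put $\sigma(t)=t_I$ and $R(t)=y_I-w(t_I)+B(t_I)-B^I(t)$. Elsewhere put $\sigma(t)=t$ and $R(t)=0$. The function $\sigma$ is non-decreasing and right continuous. On $I$, both $|R|$ and the variation of $R$ are at most $r_I$. By \eqref{rI}, $R$ is a.s.\ a uniform limit of step functions. Hence
\[
g=Y^0\circ\sigma-B\circ\sigma+R
\]
is a path. It is a correction, because $x+B+g$ equals $y_I+B-B^I$ on $I\in\cW$ and equals $w$ elsewhere.

Clearly $\|Y^0\circ\sigma\|_\Phi\le\|Y^0\|_\Phi$. Next, $\|R\|_\Phi\le3|(r_I)|_\Phi$. Indeed, along an increasing sequence, the increments inside $I$ have total size at most $r_I$, and $\Phi$ is superadditive. At most one increment enters $I$ and at most one leaves it.

Finally, let $s<t$ lie in the range of $\sigma$, so that neither is interior to a member of $\cW$. Let $I$ be a longest dyadic interval contained in $[s,t)$. Then $|I|>(t-s)/4$. If $I$ had a wide parent, the member of $\cW$ containing that parent would lie in $[s,t)$ and be longer than $I$. So $I\in\cT$. Also $|B(t)-B(s)|\le X_I$, where $X_I$ is the oscillation of $B$ over the times within distance $3|I|$ of $I$. Therefore $\|B\circ\sigma\|_\Phi\le\cM(X;\cT)$, and Lemma \ref{lem-tree}(i) bounds its mean.
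\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Propositions \ref{prop-lower} and \ref{prop-upper} give \eqref{main}. By Proposition \ref{prop-min}, condition (i) is equivalent to $\|Y^0\|_\Phi<\infty$. So (i) and (ii) together are equivalent to $\E\|Y\|_\Phi<\infty$.

Suppose that $\P(\|Y\|_\Phi\le R)>0$ for some number $R$. The event $A=\{\|Y\|_\Phi\le R\}$ is a closed set of Brownian paths. Let $\mathcal H$ be the set of absolutely continuous $h$ with $h(0)=0$ and $\int_0^1|h'|^2\le1$. For $h\in\mathcal H$ we have $\|h\|_\Phi\le\|h\|_1\le1$. By \eqref{lip-phi}, $\|Y\|_\Phi\le R+Cu$ on $A+u\mathcal H$. Borell's inequality \cite{Bor} states that, for a standard normal $\xi$, $\P(B\in A)\ge\P(\xi\le u_0)$ implies $\P(B\in A+u\mathcal H)\ge\P(\xi\le u_0+u)$ for all $u\ge0$. Thus $\|Y\|_\Phi$ has a Gaussian tail unless it is a.s.\ infinite. Both remaining assertions follow.
\end{proof}

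\subsection{Analysis of the power gauges}

Define the \emph{parabolic inradius} by
\[
\rho(t)=\sup\Big\{u\in(0,1]:\bigcap_{s\in[0,1],\,|s-t|\le u^2}G(s)\text{ contains a closed ball of radius }u\Big\},
\]
with $\sup\emptyset=0$. The function $\rho^2$ is $1$-Lipschitz. For dyadic $I$ with $|I|\ge2^{-n}$, put $\nu_n(I)=1$ if $I$ is wide or $|I|=2^{-n}$. Otherwise put
\begin{equation}\label{radical}
\nu_n(I)=1+\sqrt{\nu_n(I')\,\nu_n(I'')},
\end{equation}
where $I',I''$ are the halves of $I$. As $n$ grows, $\nu_n(I)$ increases to a limit $\nu(I)\le\infty$. Write $\nu=\nu([0,1))$.

\begin{theorem}\label{th-power}
For $1\le p<\infty$,
\[
1+\E\|Y\|_p\ \asymp_p\ \|Y^0\|_p+
\begin{cases}
\big(\int_0^1\rho(t)^{p-2}dt\big)^{1/p},&p<2,\\[2pt]
(1+\log\nu)^{1/2},&p=2,\\
1,&p>2.
\end{cases}
\]
If the right side is infinite, then $Y$ has infinite $p$-variation a.s.
\end{theorem}

\begin{proof}
By Theorem \ref{th-main} we only have to evaluate $\cp_p(\cT)$. Let $\cT_n=\{I\in\cT:|I|\ge2^{-n}\}$. Its minimal members, the \emph{leaves}, partition $[0,1)$. Put $\Sigma=\sum_{I\in\cT}|I|^{p/2}$. Since $a(\log(e/a))^{p/2}$ is bounded on $(0,1]$, we have $\cp_p(\cT)^p\lesssim_p\Sigma$. This settles $p>2$.

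Let $p<2$. Weight $1$ on the leaves is admissible. Summing a geometric series, we get
\[
\sum_{I\in\cT_n}|I|^{p/2}=\int_0^1\sum_{I\in\cT_n,\,I\ni t}|I|^{p/2-1}dt\lesssim_p\sum_{\text{leaves}}|I|^{p/2}\le\cp_p(\cT)^p.
\]
So $\cp_p(\cT)^p\asymp_p\Sigma$. A narrow interval containing $t$ has length at least $\rho(t)^2$, and the same summation gives $\Sigma\lesssim_p\int\rho^{p-2}$. Conversely, if $\Sigma<\infty$, then $\cW$ covers almost every $t$. On $I\in\cW$ we have $\rho(t)^2\ge\dist(t,\partial I)$, so $\int_I\rho^{p-2}\lesssim|I|^{p/2}$. Hence $\int\rho^{p-2}\lesssim\Sigma$.

Let $p=2$, and let $H$ be the supremum of $\sum_{I\in\cT}|I|a_I\log(e/a_I)$ over admissible weights. Clearly $\cp_2(\cT)^2\le H$. For $\lambda\ge1$ we have $u^2\le\lambda^2\Psi(u/\lambda)+(u^2-1)^+$, and
\[
\sum_I\ \sup_{0<a\le1}a\big(|I|\log(e/a)-1\big)^+=\sum_I|I|e^{-1/|I|}\le\sum_{n\ge0}e^{-2^n}<1.
\]
So $H\le2\cp_2(\cT)^2$.

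It remains to compute $H$, and we do this on $\cT_n$. Since $a\log(e/a)$ increases on $[0,1]$, we may raise the weights of the leaves until $\sum_{I\ni t}a_I=1$ for all $t$. Then $\sum|I|a_I=1$. We claim that, for $I\in\cT_n$, the maximum of $\sum_{L\subset I}|L|a_L\log(1/a_L)$ subject to $\sum_{t\in L\subset I}a_L=s$ for all $t\in I$ equals $|I|s\log(\nu_n(I)/s)$. This is clear for a leaf. The induction step is the identity
\[
\max_{0\le a\le s}\Big[a\log\frac1a+(s-a)\log\frac{\mu}{s-a}\Big]=s\log\frac{1+\mu}{s},\qquad\mu=\sqrt{\nu_n(I')\nu_n(I'')}.
\]
Taking $I=[0,1)$ and $s=1$, and letting $n\to\infty$, gives $H=1+\log\nu$.
\end{proof}

For $p=1$ the theorem says that $Y$ has finite variation if and only if $G$ contains a path of finite variation and $\int_0^1dt/\rho(t)<\infty$. For $d=1$ this closes the gap between the two conditions of \cite{BKR}.

For $p=2$ there is a convenient sufficient condition. Put $\cL(u)=\log(1+\log^+(1/u))$, and let $\Delta(t)\le1+2\log_2(1/\rho(t))$ be the number of narrow intervals containing $t$. Induction in \eqref{radical}, with Jensen's inequality for the convex function $\log(1+e^u)$, gives $\log\nu\le\int_0^1\log(1+\Delta(t))dt$. Hence
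\begin{equation}\label{loglog}
\int_0^1\cL(\rho(t))\,dt<\infty\quad\Longrightarrow\quad\nu<\infty.
\end{equation}
The following examples show that the converse holds for a monotone horn and fails in general. In both, $d=1$, $x=0$ and $G(t)=[-f(t),f(t)]$, so $Y^0=0$ and $\rho\le f$.

\begin{ex}\label{ex-horn}
Let $f$ be non-decreasing. Then $\rho(t)\ge f(t/2)\wedge(t/2)^{1/2}$. For $p<2$, it follows that $Y$ has finite $p$-variation exactly when $\int_0^1f^{p-2}<\infty$. For $f(t)=t^\alpha$ this reads $\alpha(2-p)<1$, and $p=1$ gives the threshold found in \cite{BKR}.

The $2$-variation is finite exactly when $\int_0^1\cL(f)<\infty$. Sufficiency follows from \eqref{loglog}. For necessity, let $I_k=[2^{-k},2^{1-k})$ and $f_k=f(2^{1-k})$. All dyadic subintervals of $I_k$ longer than $f_k^2$ are narrow, so $\nu(I_k)\ge1\vee(2\log_2(1/f_k)-k)$. By \eqref{radical}, $\log\nu\ge\sum_k2^{-k}\log\nu(I_k)$. So $\nu<\infty$ implies $\sum_k2^{-k}\cL(f_k)<\infty$, which is the integral condition. For instance, $f(t)=\exp(-\exp(t^{-\alpha}))$ gives finite $2$-variation if and only if $\alpha<1$.
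\end{ex}

\begin{ex}
Let $k_j=2^{2^j}$ for $j\ge0$, and let $[0,1)$ be the interval of stage $0$. Cut each interval of stage $j$ into $2^{k_j}$ equal pieces. In each pair of sibling pieces, declare the left one to be of stage $j+1$, and on the right one, $I$, set $f=|I|^{1/2}$. Set $f=0$ at the remaining points. This $f$ is c\`adl\`ag, being a uniform limit of step functions, and $\cW$ is exactly the family of right pieces.

On intervals of stage $j$ the recursion \eqref{radical} becomes $\nu^{(j)}=k_j+\sqrt{\nu^{(j+1)}}$. Since $k_{j+1}=k_j^2$, backward induction gives $\nu^{(j)}\le4k_j$ for every truncation. So $Y$ has finite $2$-variation. On the other hand, the right pieces cut from stage $j$ have total length $2^{-j-1}$, and $f\le2^{-k_j/2}$ on them. Hence $\int\cL(f)=\infty$. By Example \ref{ex-horn}, the non-decreasing rearrangement $f^*$ of $f$ gives infinite $2$-variation.

We have $f^*(t)\le t^{1/2}$, so the parabolic inradius for $f^*$ satisfies $\rho^*(t)\ge f^*(t/2)$. For every non-increasing $F:[0,1]\to[0,\infty]$, therefore,
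\[
\int_0^1F(\rho^*)\,dt\le2\int_0^1F(f)\,dt\le2\int_0^1F(\rho)\,dt.
\]
Any test of the form $\int F(\rho)<\infty$ that accepts $f$ also accepts $f^*$. So no such test characterizes finite $2$-variation of the local time.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Bor} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{BKR} K. Burdzy, W. Kang and K. Ramanan, The Skorokhod problem in a time-dependent interval, \emph{Stochastic Process. Appl.} 119 (2009), 428--452.

\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen, Submodular function maximization via the multilinear relaxation and contention resolution schemes, \emph{SIAM J. Comput.} 43 (2014), 1831--1879.

\bibitem{DI} P. Dupuis and H. Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications, \emph{Stochastics Stochastics Rep.} 35 (1991), 31--62.

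\bibitem{FS} A. Falkowski and L. S\l omi\'nski, Sweeping processes with stochastic perturbations generated by a fractional Brownian motion, arXiv:1505.01315.

\bibitem{GL} R. Ghomrasni and R. \L ochowski, The play operator, the truncated variation and the generalisation of the Jordan decomposition, arXiv:1311.6405.

\bibitem{KV1} P. Krej\v c\'\i\ and A. Vladimirov, Lipschitz continuity of polyhedral Skorokhod maps, \emph{Z. Anal. Anwendungen} 20 (2001), 817--844.

\bibitem{KV2} P. Krej\v c\'\i\ and A. Vladimirov, Polyhedral sweeping processes with oblique reflection in the space of regulated functions, \emph{Set-Valued Anal.} 11 (2003), 91--110.

\bibitem{LRZ} P. Lakner, J. Reed and B. Zwart, On the roughness of the paths of RBM in a wedge, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019), 1566--1598.

\bibitem{LL} A. Lewko and M. Lewko, An exact asymptotic for the square variation of partial sum processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 1597--1619.

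\bibitem{Ram} K. Ramanan, Reflected diffusions defined via the extended Skorokhod map, \emph{Electron. J. Probab.} 11 (2006), 934--992.

\bibitem{SW} L. S\l omi\'nski and T. Wojciechowski, Stochastic differential equations with jump reflection at time-dependent barriers, \emph{Stochastic Process. Appl.} 120 (2010), 1701--1721.

\bibitem{Tay} S. J. Taylor, Exact asymptotic estimates of Brownian path variation, \emph{Duke Math. J.} 39 (1972), 219--241.

\bibitem{Vla} A. Vladimirov, Equicontinuous sweeping processes, \emph{Discrete Contin. Dyn. Syst. Ser. B} 18 (2013), 565--573.

\bibitem{VEB} A. Vladimirov, L. Elsner and W.-J. Beyn, Stability and paracontractivity of discrete linear inclusions, \emph{Linear Algebra Appl.} 312 (2000), 125--134.

\end{thebibliography}

\end{document}
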